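\documentclass[11pt,a4paper]{article}

\usepackage[left=2.20cm,right=2.20cm,top=2.50cm,bottom=2.50cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\renewcommand{\div}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}

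\title{A short proof of local crystallization\\ in three-dimensional quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The body-centered cubic (BCC) lattice is conjectured to be the asymptotically optimal quantizer in dimension three. Ayd{\i}n and Iacobelli recently showed that the rescaled quantization errors of its small periodic deformations converge to a continuum energy, which is strongly convex and minimized by the undeformed lattice, and whose gradient flow relaxes exponentially to that lattice. We give a short, self-contained proof of these results, with the same coercivity constant. We keep the points fixed and let the deformation act on the metric. The continuum limit is then a change of variables, and the second variation is read off from the moments of inertia of a square and a regular hexagon. The gradient flow is obtained from a single contraction, which needs the initial datum to be small only in the Lipschitz norm.
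\end{abstract}

\section{Introduction}

The quadratic quantization problem asks where to put $N$ points in a region so that the mean squared distance to the nearest one is least. For large $N$, the optimal pattern is equally spaced on the line and hexagonal in the plane. In space it is expected to be the body-centered cubic (BCC) lattice. This paper concerns a local form of that expectation, proved by Ayd{\i}n and Iacobelli \cite{AI}: in the limit $N\to\infty$, every small periodic deformation of the BCC lattice, other than a translation, strictly increases the rescaled error. Our aim is to give a proof that can be checked by hand in a few pages.

\subsection{Survey of earlier work}

\paragraph{Gersho's conjecture and optimality among lattices.}
The conjecture is due to Gersho \cite{Gersho}. Barnes and Sloane \cite{BS} proved that the BCC lattice is optimal among lattices, by minimizing a closed formula for the moment of the Voronoi cell in terms of the quadratic form of the lattice. For general powers of the distance, local optimality among lattices was proved by Bourne, Cagnetti and Roper \cite{BCR}, and global optimality among lattices by Luo \cite{Luo}.

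\paragraph{Local optimality beyond lattices.}
Two approaches are available, and both differentiate the error with respect to the positions of the individual points. Ayd{\i}n and Iacobelli \cite{AI}, extending the planar work \cite{CGI}, track the Voronoi cell of each displaced point and split it into pyramids. They compute the variations through a discrete calculus on the adjacency graph and the representation theory of the cubic group. For the gradient flow they combine a convex extension theorem, the Brezis--Komura theorem, Amann's theory and $A$-caloric partial regularity. Independently, Luo and Xie \cite{LX} proved stability at every finite $N$, uniformly in $N$, a finer statement than the asymptotic minimality considered here. Their proof rests on the positivity of a $3\times3$ Fourier symbol, certified by two polynomial identities, one of which involves a polynomial with $161$ terms.

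\paragraph{Origin of the tools used here.}
The ingredients of our proof are known, and the simplification lies in how they are combined. The change of variables in Section~\ref{sect:limit} is the companding idea behind Bennett's formula \cite{Gersho}. Encoding a lattice by its quadratic form is classical \cite{BS}, and the comparison of fundamental domains in Section~\ref{sect:metric} goes back to Zamir and Feder \cite{ZF}. Differentiation along moving faces is used in \cite{AI,LX}, and the analyticity argument and the two face moments also appear in \cite[Sect.~2]{LX}. Expansions equivalent to Proposition~\ref{prop:phi} are obtained in \cite[Sect.~6.4]{AI} and \cite[Thm.~1.4]{LX}. The null-Lagrangian correction in Section~\ref{sect:expansion}, including its coefficient, is that of \cite{AI}. Solving a quasilinear parabolic system with small Lipschitz data by contraction in a scale-invariant norm is the method of Koch and Lamm \cite{KL}; see also \cite{CHN}. No result of these papers is assumed in the proofs of our theorems.

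\subsection{Setting, statements and outline}

\subsubsection{The lattice and the functionals}

Let $\sL=\{(0,0,0),(1,1,1)\}+(2\Z)^3$ be the BCC lattice and $\T=\R^3/\sL$. Functions on $\T$ are identified with $\sL$-periodic functions on $\R^3$. Matrices carry the Frobenius norm, and Lebesgue norms on $\T$ refer to the probability measure $\abs\T^{-1}dx$. We write $[\,\cdot\,]_\alpha$ for the H\"older seminorm, and $C_P$ for the best constant in $\norm{\nabla u}_{L^2}^2\ge C_P\norm u_{L^2}^2$ for $u$ of zero mean.

For a deformation $X=\id+u$ with $u\in C^1(\T;\R^3)$, and for $N=n^3$, $\eta=1/n$, set
\[
\cF_N(X):=N^{2/3}\int_\T d\bigl(x,X(\eta\sL)\bigr)^2\,dx,
\qquad
\cF(X):=\frac1{\abs\T}\int_\T F(\nabla X)\,dx,
\]
where
\[
F(M):=\int_{V(M)}\abs x^2\,dx,\qquad V(M):=\{x\in\R^3\mid \abs x=d(x,M\sL)\}.
\]

\begin{theorem}[Continuum limit]\label{thm:limit}
Suppose that $X=\id+u$, $u\in C^1(\T;\R^3)$, is a diffeomorphism, and let $\omega$ be the modulus of continuity of $\nabla X$. Then
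\[
\abs{\cF_N(X)-\cF(X)}\le C\omega(C\eta),
\]
where $C$ depends only on the Lipschitz constants of $X$ and $X^{-1}$. In particular, $\cF_N(X)\to\cF(X)$.
\end{theorem}

\subsubsection{Local optimality}

The following assumption involves an absolute constant $\rho_0\in(0,1)$, fixed in Section~\ref{sect:expansion}. It implies that $X$ is a diffeomorphism.

\begin{hypothesis}\label{hyp}
$X=\id+u$ with $u\in C^1(\T;\R^3)$ and $\norm{\nabla u}_\infty\le\rho_0$.
\end{hypothesis}

\begin{theorem}[Local optimality]\label{thm:main}
For every $v\in C^1(\T;\R^3)$ we have $\cF(\id+\varepsilon v)=\frac{19}8+\frac12\varepsilon^2G(v)+O(\varepsilon^3)$, with a quadratic form $G$ satisfying
\begin{equation}\label{eq:G}
\frac13\norm{\nabla v}_{L^2}^2\le G(v)\le\frac{103}{12}\norm{\nabla v}_{L^2}^2 .
\end{equation}
Moreover, for every $X$ satisfying Hypothesis~\ref{hyp},
\begin{equation}\label{eq:convex}
\frac14\norm{\nabla v}_{L^2}^2\le\delta^2\cF(X)[v,v]\le9\norm{\nabla v}_{L^2}^2,
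\qquad
\cF(X)\ge\cF(\id)+\frac18\norm{\nabla u}_{L^2}^2 .
\end{equation}
Thus on this set of deformations $\cF$ is strongly convex modulo translations, and the translations are its only minimizers.
\end{theorem}

\subsubsection{Dynamics}

The $L^2$ gradient flow of $\cF$ is
\begin{equation}\label{eq:flow}
\partial_tu_t=\div\nabla F(I+\nabla u_t),
\end{equation}
with the divergence taken row by row. By a \emph{weak solution} we mean a distributional solution $u\in C([0,\infty);L^2(\T;\R^3))$ that stays in the admissible region $\norm{\nabla u_t}_\infty\le\rho_0$.

\begin{theorem}[Relaxation]\label{thm:flow}
There are $\delta_0,C>0$ such that, for every $u_0\in C^1(\T;\R^3)$ with zero mean and $\norm{\nabla u_0}_\infty\le\delta_0$, equation \eqref{eq:flow} has exactly one weak solution starting from $u_0$. It is classical for $t>0$, and for all $t\ge0$ and $\alpha\in(0,1)$,
\[
\norm{u_t}_{L^2}\le e^{-C_Pt/4}\norm{u_0}_{L^2},\qquad
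\norm{\nabla u_t}_\infty\le C\norm{\nabla u_0}_\infty,\qquad
[\nabla u_t]_\alpha\le C[\nabla u_0]_\alpha .
\]
\end{theorem}

These three theorems contain \cite[Thms.~1.2, 1.5 and 1.6]{AI}. There $u_0$ is assumed small in $W^{\sigma,p}$ with $3<p<\infty$ and $1+3/p<\sigma<2$. That space embeds in $C^{1,\alpha}$ for $\alpha=\sigma-1-3/p$, so Theorem~\ref{thm:flow} applies and gives a global $C^{1,\alpha}$ bound. We have no need for the finite-$N$ variation formulas through which $G$ is computed in \cite{AI}, and we do not revisit the refinement of the decay rate in \cite[Sect.~7.6]{AI}.

\subsubsection{Outline}

Section~\ref{sect:cell} describes the unperturbed cell. In Section~\ref{sect:metric} we fix the lattice and vary the metric. Each face of the cell then pivots about a fixed center, so the Hessian involves only the moments of inertia of the faces. Section~\ref{sect:limit} proves Theorem~\ref{thm:limit}, without using the Voronoi diagram of the deformed points. Theorems~\ref{thm:main} and~\ref{thm:flow} are proved in Sections~\ref{sect:expansion} and~\ref{sect:flow}.

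\section{The BCC lattice and its Voronoi cell}\label{sect:cell}

Let $N_0\subset\sL$ consist of the six axial vectors $\pm2e_i$ and the eight diagonal vectors $(\pm1,\pm1,\pm1)$. All other nonzero $l\in\sL$ have $\abs l^2\ge8$. The fourteen inequalities $l\cdot(y-l/2)\le0$, $l\in N_0$, define the truncated octahedron
\[
V=\bigl\{y\mid \max_i\abs{y_i}\le1,\ \abs{y_1}+\abs{y_2}+\abs{y_3}\le\tfrac32\bigr\}.
\]
Its vertices are the permutations of $(\pm1,\pm\frac12,0)$, and each lies on exactly three of the fourteen planes. On $V$ we have $\abs y^2\le\frac54<\frac84$, so the remaining lattice points impose no constraint and $V=V(I)$.

The face $\Sigma_l$ normal to $l$ is centered at $l/2$ and has sides of length $1/\sqrt2$. It is a square if $l$ is axial and a regular hexagon if $l$ is diagonal. Put $J_l:=\int_{\Sigma_l}\abs{y-l/2}^2\,dy$. The only integrals we need, computed in Appendix~\ref{app}, are
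\begin{equation}\label{eq:data}
J_l=\frac1{24}\ \ \text{(square)},\qquad
J_l=\frac{5\sqrt3}{32}\ \ \text{(hexagon)},\qquad
\int_Vyy^\top dy=\frac{19}{24}I .
\end{equation}

We split any matrix orthogonally as $P=P_1+P_2+P_3+P_4$, where $P_1=\frac13(\Tr P)I$, $P_2$ is diagonal and traceless, $P_3$ is symmetric with zero diagonal, and $P_4$ is antisymmetric.

\section{Dependence of the moment on the metric}\label{sect:metric}

For a symmetric matrix $A$ write $A[y]:=y^\top Ay$. If $A$ is positive definite, define
\[
\Phi(A):=\int_\T\min_{l\in\sL}A[y-l]\,dy,
\qquad
V_A:=\{y\mid A[y]\le A[y-l]\text{ for all }l\in\sL\}.
\]
Up to null sets $V_A$ is a fundamental domain of $\sL$, so $\Phi(A)=\int_{V_A}A[y]\,dy$. For invertible $M$ we have $V(M)=MV_{M^\top M}$, and hence
\begin{equation}\label{eq:factor}
F(M)=\abs{\det M}\,\Phi(M^\top M).
\end{equation}

\begin{proposition}\label{prop:phi}
The function $\Phi$ is real-analytic near $I$, and for symmetric $B$,
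\[
\Phi(I+B)=\frac{19}8+\frac{19}{24}\Tr B-\frac5{16}\norm{B_2}^2-\frac7{48}\norm{B_3}^2+O(\norm B^3).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: analyticity.} The inequality $A[y]\le A[y-l]$ reads
\begin{equation}\label{eq:halfspace}
Al\cdot(y-l/2)\le0 .
\end{equation}
Let $A$ be close to $I$, and let $\Pi_A$ be the polyhedron defined by \eqref{eq:halfspace} for $l\in N_0$. Each vertex of $V$ continues to a vertex of $\Pi_A$ lying on exactly the three corresponding planes, and by Cramer's rule this vertex is a rational function of $A$. Its three edges end at the continuations of its three neighbors. As the graph of a polyhedron is connected, there are no further vertices or edges. So $\Pi_A$ is a polytope close to $V$, with the same combinatorial structure.

Since $\frac54<\frac84$, we still have $A[y]<\frac14A[l]$ whenever $y\in\Pi_A$ and $\abs l^2\ge8$. For such $l$ the triangle inequality gives $A[y]<A[y-l]$, and therefore $V_A=\Pi_A$. Integrating over the barycentric subdivision of $\Pi_A$ shows that $\Phi(A)$ is a polynomial in $A$ and the vertices. It is thus analytic.

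\medskip\noindent
\textbf{Step 2: first derivative.} Computing $\Phi(A')$ over the fundamental domain $V_A$, we get $\Phi(A')\le\int_{V_A}A'[y]\,dy$, with equality at $A'=A$. The two sides therefore have the same derivative at $A'=A$:
\begin{equation}\label{eq:first}
D\Phi(A)B=\int_{V_A}B[y]\,dy .
\end{equation}
By \eqref{eq:data}, $\Phi(I)=\frac{19}8$ and $D\Phi(I)B=\frac{19}{24}\Tr B$.

\medskip\noindent
\textbf{Step 3: second derivative.} Take $A=I+tB$, and write the points of $\Sigma_l$ as $y=l/2+z$ with $z\perp l$. By \eqref{eq:halfspace}, the outward normal velocity of this face at $t=0$ is $-Bl\cdot z/\abs l$, which is odd in $z$. The face is centrally symmetric, and the odd part of $B[l/2+z]$ is $Bl\cdot z$. Differentiating the integral \eqref{eq:first} over the moving polytope gives
\[
D^2\Phi(I)[B,B]
=-\sum_{l\in N_0}\frac1{\abs l}\int_{\Sigma_l-l/2}(Bl\cdot z)^2\,dz
=-\sum_{l\in N_0}\frac{J_l}{2\abs l}\Bigl(\abs{Bl}^2-\frac{B[l]^2}{\abs l^2}\Bigr).
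\]
The second equality holds because the regular polygon $\Sigma_l$ has the same second moment $J_l/2$ in every direction of its plane, and the bracket is the squared length of the projection of $Bl$ onto that plane.

For axial $l$ the weight $J_l/(2\abs l)$ is $\frac1{96}$, and the six brackets add up to $8\sum_{i\ne j}B_{ij}^2=8\norm{B_3}^2$. For diagonal $l$ the weight is $\frac5{64}$. Over the eight choices of signs, $\abs{Bl}^2$ has mean $\norm B^2$, and $B[l]=\Tr B+2\sum_{i<j}B_{ij}l_il_j$ has mean square $3\norm{B_1}^2+2\norm{B_3}^2$. The bracket thus has mean $\norm{B_2}^2+\frac13\norm{B_3}^2$, and
\[
D^2\Phi(I)[B,B]=-\frac1{12}\norm{B_3}^2-\frac58\Bigl(\norm{B_2}^2+\frac13\norm{B_3}^2\Bigr)
=-\frac58\norm{B_2}^2-\frac7{24}\norm{B_3}^2 .\qedhere
\]
\end{proof}

\section{From the discrete to the continuous functional}\label{sect:limit}

Both $\cF_N$ and $\cF$ are averages of one functional $\cE$, evaluated at blow-ups of $X$ in the first case and at its differentials in the second.

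\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\kappa$ be a Lipschitz constant for both $X$ and $X^{-1}$ on $\R^3$. For a $\kappa$-bi-Lipschitz $C^1$ map $Y\colon\R^3\to\R^3$, set
\[
\cE(Y):=\int_V\abs{\det\nabla Y(z)}\,\min_{l\in\sL}\abs{Y(z)-Y(l)}^2\,dz .
\]
Comparison with $l=0$ shows that a minimizing $l$ has $\abs{z-l}\le\kappa^2\abs z$. So only points $z,l$ of norm at most $r_0:=2+2\kappa^2$ are involved, and any two such maps satisfy
\begin{equation}\label{eq:Elip}
\abs{\cE(Y)-\cE(Y')}\le C(\kappa)\sup_{\abs z\le r_0}\norm{\nabla Y(z)-\nabla Y'(z)} .
\end{equation}
For a linear map $M$, \eqref{eq:factor} gives $\cE(M)=F(M)$.

The $N$ sets $X(x_0+\eta V)$, $x_0\in\eta\sL/\sL$, tile $\T$. Substituting $x=X(x_0+\eta z)$ in each of them and using $N^{2/3}\eta^5=1/N$, we find
\[
\cF_N(X)=\frac1N\sum_{x_0}\cE(Y_{x_0}),\qquad Y_{x_0}(z):=\eta^{-1}X(x_0+\eta z).
\]
Since $\nabla Y_{x_0}(z)=\nabla X(x_0+\eta z)$, estimate \eqref{eq:Elip} yields $\abs{\cE(Y_{x_0})-F(\nabla X(x))}\le C\omega(2r_0\eta)$ for every $x\in x_0+\eta V$. Averaging over such $x$, and then over $x_0$, proves the theorem.
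\end{proof}

\section{Expansion around the BCC lattice}\label{sect:expansion}

Consider the quadratic form
\[
Q_0(P):=(\Tr P)^2-\Tr(P^2)=2\norm{P_1}^2-\norm{P_2}^2-\norm{P_3}^2+\norm{P_4}^2 .
\]
For $u\in H^1(\T;\R^3)$, the field $\frac12\nabla Q_0(\nabla u)=(\div u)I-\nabla u^\top$ is divergence-free, because distributional derivatives commute. Testing it against $\nabla u$ gives $\int_\T Q_0(\nabla u)\,dx=0$. Also $\int_\T\Tr\nabla u\,dx=0$. Hence, with
\[
W(P):=F(I+P)-\frac{19}8-\frac{95}{24}\Tr P-\frac{29}{16}Q_0(P),
\]
we have, whenever $\norm{\nabla u}_\infty$ is small,
\begin{equation}\label{eq:W}
\cF(\id+u)=\frac{19}8+\frac1{\abs\T}\int_\T W(\nabla u)\,dx,
\qquad
\div\nabla F(I+\nabla u)=\div\nabla W(\nabla u).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:factor} and Proposition~\ref{prop:phi}, $W$ is analytic near $0$. Take $M=I+P$ and $B=P+P^\top+P^\top P$. Up to $O(\norm P^3)$, the two factors in \eqref{eq:factor} are
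\[
\det M=1+\Tr P+\frac12Q_0(P),\qquad
\Phi(M^\top M)=\frac{19}8+\frac{19}{12}\Tr P+\frac{19}{24}\norm P^2-\frac54\norm{P_2}^2-\frac7{12}\norm{P_3}^2 .
\]
Multiplying them, we obtain $W(0)=0$, $\nabla W(0)=0$ and, using $(\Tr P)^2=3\norm{P_1}^2$,
\begin{align}
\nabla^2W(0)[P,P]
&=-\frac54Q_0(P)+\frac{19}6(\Tr P)^2+\frac{19}{12}\norm P^2-\frac52\norm{P_2}^2-\frac76\norm{P_3}^2\notag\\
&=\frac{103}{12}\norm{P_1}^2+\frac13\norm{P_2}^2+\frac53\norm{P_3}^2+\frac13\norm{P_4}^2 .\label{eq:hess}
\end{align}
By \eqref{eq:W}, the stated expansion holds with $G(v)$ equal to the mean of $\nabla^2W(0)[\nabla v,\nabla v]$ over $\T$, and \eqref{eq:G} follows.

Since $\frac14<\frac13$ and $\frac{103}{12}<9$, we can fix $\rho_0\in(0,1)$ such that $W$ is analytic near the ball $\{\norm P\le\rho_0\}$ and
\begin{equation}\label{eq:ellip}
\tfrac14\norm\cdot^2\le\nabla^2W(P)\le9\norm\cdot^2\qquad\text{for }\norm P\le\rho_0 .
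\end{equation}
On this ball Taylor's formula gives $W(P)\ge\frac18\norm P^2$. Inserting these bounds in \eqref{eq:W} proves \eqref{eq:convex}.
\end{proof}

\begin{remark}
If one accepts the theorem of Barnes and Sloane \cite{BS}, namely $F(M)\ge\frac{19}8\abs{\det M}^{5/3}$ for all invertible $M$, then Jensen's inequality gives $\cF(X)\ge\cF(\id)$ for every diffeomorphism in Theorem~\ref{thm:limit}. This alone yields neither \eqref{eq:G} nor \eqref{eq:convex}, and we do not use it.
\end{remark}

\section{Long-time behavior of the gradient flow}\label{sect:flow}

Let $H:=\nabla^2W(0)$, viewed as a symmetric operator on matrices, and $R(P):=\nabla W(P)-HP$. By \eqref{eq:W}, the flow \eqref{eq:flow} reads
\[
\partial_tu=\div\bigl(H\nabla u+R(\nabla u)\bigr).
\]
We look for $\nabla u$ in the Banach space $\cB$ of matrix fields $w$ such that $w$ and its spatial gradient are continuous on $(0,\infty)\times\T$ and
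\[
\norm w_\cB:=\sup_{t>0}\norm{w_t(\sqrt t\,\cdot)}_{C^{1,1/2}(\R^3)}
=\sup_{t>0}\Bigl(\norm{w_t}_\infty+t^{1/2}\norm{\nabla w_t}_\infty+t^{3/4}[\nabla w_t]_{1/2}\Bigr)<\infty .
\]

\subsection{The linear equation}

The operator $-\div H\nabla$ has a symmetric matrix symbol $a(\xi)$, quadratic in $\xi$. By \eqref{eq:hess},
\[
b\cdot a(\xi)b=\ip{b\xi^\top}{H(b\xi^\top)}\ge\tfrac13\abs b^2\abs\xi^2 .
\]
So $e^{-a(\xi)}$ is the Fourier transform of a matrix-valued Schwartz function $\Gamma$ with $\int\Gamma=I$, and the linear flow is convolution on $\R^3$ with $\Gamma_\tau:=\tau^{-3/2}\Gamma(\cdot/\sqrt\tau)$. By scaling, and because $\int\nabla^k\Gamma=0$ for $k\ge1$,
\begin{equation}\label{eq:kernel}
\norm{\nabla^k\Gamma_\tau*g}_\infty\le C_k\tau^{-k/2}\norm g_\infty\quad(k\ge0),
\qquad
\norm{\nabla^k\Gamma_\tau*g}_\infty\le C_k\tau^{1/4-k/2}[g]_{1/2}\quad(k\ge1).
\end{equation}

\begin{lemma}\label{lem:linear}
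Let $u_0\in C^1(\T;\R^3)$ and $f\in\cB$. Then
\[
u_t:=\Gamma_t*u_0+\int_0^t\Gamma_{t-s}*\div f_s\,ds
\]
is continuous on $[0,\infty)\times\T$ and solves $\partial_tu=\div(H\nabla u+f)$ classically for $t>0$. Moreover, for an absolute constant $C_0\ge1$,
\[
\norm{\nabla u}_\cB\le C_0\bigl(\norm{\nabla u_0}_\infty+\norm f_\cB\bigr).
\]
\end{lemma}

\begin{proof}
The bound for $\Gamma_t*\nabla u_0$ follows from the first estimate in \eqref{eq:kernel} with $k=0,1,2$. For the integral, assume $\norm f_\cB\le1$, fix $t$, and put $v_s:=\Gamma_{t-s}*\div f_s$. By \eqref{eq:kernel},
\[
\norm{\nabla v_s}_\infty\le\frac C{(t-s)^{1/2}s^{1/2}},\qquad
\norm{\nabla^2v_s}_\infty\le\frac C{(t-s)^{3/4}s^{3/4}},\qquad
\norm{\nabla^3v_s}_\infty\le\frac C{(t-s)^{5/4}s^{3/4}} .
\]
The first two bounds integrate over $s\in(0,t)$ to $C$ and $Ct^{-1/2}$, as required. By the last two, the values of $\nabla^2v_s$ at points a distance $h$ apart differ by at most $Cs^{-3/4}m(t-s)$, where
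\[
m(\tau):=\min\{\tau^{-3/4},h\tau^{-5/4}\},\qquad m(\tau)\le\frac{h^{1/2}}\tau,\qquad\int_0^\infty m(\tau)\,d\tau=8h^{1/2}.
\]
Using the pointwise bound on $m$ for $s<t/2$ and its integral for $s>t/2$, we get
\[
\int_0^ts^{-3/4}m(t-s)\,ds\le Ch^{1/2}t^{-3/4},
\]
which is the required H\"older bound.

After the substitution $s=\theta t$, dominated convergence shows that $u$, $\nabla u$ and $\nabla^2u$ are jointly continuous for $t>0$. Since $\norm{v_s}_\infty\le Cs^{-1/2}$, we also have $u_t\to u_0$ uniformly as $t\to0$. Finally, the equation holds for each Fourier coefficient, hence in distributions, and its right-hand side is continuous for $t>0$. It therefore holds classically.
\end{proof}

\subsection{The nonlinear equation}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
\textbf{Step 1: existence.} Near $0$, the entries of $R$ are absolutely convergent power series with no terms of degree less than two. Since $C^{1,1/2}$ is a Banach algebra, a monomial of degree $k$ has Lipschitz constant at most $k(Cr)^{k-1}$ on the ball $\{\norm w_\cB\le r\}$. We can therefore fix $r\in(0,\rho_0)$ such that on this ball
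\[
\norm{R(w)-R(w')}_\cB\le\frac1{2C_0}\norm{w-w'}_\cB .
\]
Let $\delta_0:=r/(2C_0)$. Given $w$ in the ball, let $u$ be the function of Lemma~\ref{lem:linear} with $f=R(w)$. The map $w\mapsto\nabla u$ sends the ball into itself and has Lipschitz constant at most $\frac12$. Its fixed point gives a weak solution of \eqref{eq:flow}, defined for all times and classical for $t>0$.

\medskip\noindent
\textbf{Step 2: uniform bounds.} Let $u$ and $u'$ be the solutions so obtained from two data $u_0$ and $u_0'$. Lemma~\ref{lem:linear} gives $\norm{\nabla u-\nabla u'}_\cB\le C_0\norm{\nabla u_0-\nabla u_0'}_\infty+\frac12\norm{\nabla u-\nabla u'}_\cB$, so that
\[
\norm{\nabla u_t-\nabla u_t'}_\infty\le2C_0\norm{\nabla u_0-\nabla u_0'}_\infty\qquad\text{for all }t\ge0 .
\]
The choice $u_0'=0$ gives the bound on $\norm{\nabla u_t}_\infty$. The construction commutes with translations, so the choice $u_0'=u_0(\cdot+h)$, $h\in\R^3$, gives the bound on $[\nabla u_t]_\alpha$.

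\medskip\noindent
\textbf{Step 3: uniqueness and decay.} Now let $u$ and $u'$ be any two weak solutions. Locally in time they are bounded in $H^1$, with time derivatives bounded in $H^{-1}$. We may thus test the difference of their equations with $u-u'$. By \eqref{eq:W} and \eqref{eq:ellip},
\[
\frac12\frac d{dt}\norm{u_t-u_t'}_{L^2}^2
=-\ip{\nabla W(\nabla u_t)-\nabla W(\nabla u_t')}{\nabla u_t-\nabla u_t'}_{L^2}
\le-\frac14\norm{\nabla u_t-\nabla u_t'}_{L^2}^2 .
\]
This proves uniqueness. The flow preserves the mean, so taking $u'=0$ and applying the Poincar\'e and Gr\"onwall inequalities gives the exponential decay.
\end{proof}

\begin{remark}
In \cite[Sect.~7]{AI}, weak solutions with large gradients are handled by replacing the density, outside a small ball, with a uniformly convex extension having bounded Hessian. For small $\delta_0$ our solution stays in that ball, so it solves the modified equation as well. Step~3 then shows that it is the only weak solution of that equation in $L^\infty_tH^1_x$.
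\end{remark}

\appendix

\section{Moments of the unperturbed cell}\label{app}

We verify \eqref{eq:data}. A regular $k$-gon with side $a$ and inradius $b$ has area $S=kab/2$ and polar moment
\[
k\int_0^b\int_{-ax/(2b)}^{ax/(2b)}(x^2+y^2)\,dy\,dx=S\Bigl(\frac{b^2}2+\frac{a^2}{24}\Bigr).
\]
Here $a^2=\frac12$. The square has $b^2=\frac18$ and $S=\frac12$, so $J_l=\frac1{24}$. The hexagon has $b^2=\frac38$ and $S=\frac{3\sqrt3}4$, so $J_l=\frac{5\sqrt3}{32}$. The divergence theorem for the field $\abs y^2y$ gives
\[
5\int_V\abs y^2\,dy=\sum_{l\in N_0}\frac{\abs l}2\Bigl(\frac{\abs l^2}4\abs{\Sigma_l}+J_l\Bigr)
=6\cdot\frac{13}{24}+8\cdot\frac{\sqrt3}2\cdot\frac{23\sqrt3}{32}=\frac{95}8 .
\]
Finally, $V$ is invariant under permutations and sign changes of the coordinates. So $\int_Vyy^\top dy$ is a multiple of $I$, and its trace is $\frac{19}8$.

\end{document}
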